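\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\oo}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{para}[lemma]{}

\begin{document}
\title{Enough vector bundles on non-separated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Totaro asked whether a noetherian scheme or algebraic space with affine diagonal has the \emph{resolution property}: is every coherent sheaf a quotient of a vector bundle? We show that the answer is yes in dimension two, for all algebraic spaces of finite type over an excellent ring. They need not be separated, normal or reduced. More precisely, every coherent cohomology class of positive degree on such a space is killed by a section of a vector bundle which has only finitely many zeros, and these zeros can be made to avoid any given finite set.
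\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{} A noetherian scheme or algebraic space $X$ has the \emph{resolution property} if every coherent sheaf on $X$ is a quotient of a vector bundle. By theorems of {\sc Totaro} and {\sc Gross}, this holds exactly when $X$ is the quotient of a quasi-affine scheme by a free action of some $\mathrm{GL}_n$ (\cite[Th.~1.1]{To}, \cite[Th.~1.1]{Gr2}).

The property forces the diagonal of $X$ to be affine \cite[Prop.~1.3]{To}. For a scheme, this means that two affine open sets always have affine intersection. Thus the plane with a doubled origin does not have the resolution property, while the plane with a doubled line does. {\sc Totaro} asked whether this necessary condition is sufficient \cite[Question~1]{To}.

\subsection{} The answer is yes for $\mathbf Q$-factorial schemes, because they have an ample family of line bundles \cite[1.3]{BS}. A singular surface may have no non-trivial line bundle, and there the question has been studied for \emph{separated} $X$. {\sc Schr\"oer} and {\sc Vezzosi} treated normal separated surfaces \cite{SV}. {\sc Gross} treated all separated two-dimensional schemes of finite type over a noetherian ring \cite{Gr1}. {\sc Mathur} obtained the case of normal separated algebraic spaces of dimension two, together with results for stacks \cite{Ma}. {\sc Mathur} and {\sc Schr\"oer} then proved the property away from codimension three for reduced separated excellent schemes, with extensions to separated algebraic spaces \cite{MS}.

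These arguments rely on Chow's lemma, or on the fact that finitely many points of codimension one have a common affine neighbourhood. Both fail without separation. A non-separated surface with affine diagonal need not even admit a non-constant morphism to a separated scheme (Example~\ref{example}).

\subsection{} We remove the separation hypothesis.

\begin{Th}[Cor.~\ref{final}]\label{th1}
Let $X$ be a quasi-separated algebraic space of dimension at most $2$, of finite type over an excellent ring. Then $X$ has the resolution property if and only if its diagonal is affine.
\end{Th}

To our knowledge this is new already for normal complex schemes. We do not treat higher dimensions, non-excellent base rings, or stacks with non-trivial stabilizers, all of which are included in Totaro's question. Theorem~\ref{th1} follows from a vanishing statement.

\begin{Th}[Th.~\ref{H2} and Th.~\ref{H1}]\label{th2}
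Let $X$ be as above, with affine diagonal. Let $\Sigma$ be a finite set of closed points, $M$ a coherent sheaf, and $\xi\in H^i(X,M)$ with $i>0$. There are a vector bundle $N$ and a section $e$ of $N$, whose zeros form a finite set of closed points disjoint from $\Sigma$, such that $\xi\otimes e=0$ in $H^i(X,M\otimes N)$.
\end{Th}

\subsection{} The essential case is $i=2$. The plan of placing the obstruction to a resolution in an $H^2$, and of killing it with bundles of rank two, goes back to \cite{SV} and \cite{Gr1}. The new difficulty is that non-separated points contribute to $H^2$.

By d\'evissage we pass to a regular surface $T$, proper over $X$, which has a local isomorphism $h$ onto a separated surface $Y$. Such an $h$ is a \emph{separator} in the sense of {\sc Ferrand} and {\sc Kahn} \cite[\S2.1]{FK}; their examples show that a surface need not have one before it is modified. The group $H^2$ is generated by classes supported at points of $T$. It is easy to kill the sum of such a class over all the points of a fibre of $h$. We must kill the terms one by one, using only bundles which come from $X$.

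To each curve on $X$ we attach bundles which are extensions of $\oo$ by $\oo$ outside a finite set. Along arcs highly tangent to the curve, they distinguish the sheets of $T$, in the way that {\sc Danielewski}'s $\mathbf G_a$-torsors distinguish the two origins of a line with doubled origin \cite{Da}. This splits a sum into shorter sums. A suitable curve need not pass through the point where the sum is located. In that case we first slide the sum along exceptional curves, and the affineness of the diagonal guarantees that we eventually meet one.

\medskip
The paper is arranged as follows.
\begin{itemize}
\item \S\ref{s2} introduces negligible cohomology classes.
\item \S\ref{s3} constructs the bundles of rank two.
\item \S\ref{s4} reduces the study of $H^2$ to the surface $T$.
\item \S\ref{s5} contains the sliding and splitting argument.
\item \S\ref{s6} deduces the two theorems and gives an example.
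\item Appendix~\ref{sA} collects standard facts on algebraic spaces and punctured spectra.
\end{itemize}

\medskip
{\it From now on $\Lambda$ is an excellent ring, and $X$ is an algebraic space of finite type over $\Lambda$, of dimension at most $2$, with affine diagonal. Vector bundles have finite rank. Pull-backs of vector bundles from $X$ are not indicated in the notation.}

\section{Negligible classes}\label{s2}

\subsection{Definition and general properties} Fix a finite set $\Sigma$ of closed points of $X$.

\begin{defn}
A \emph{pointed bundle} is a pair $(N,e)$, where $N$ is a vector bundle on $X$ and $e$ is a section whose zeros form a finite set of closed points disjoint from $\Sigma$.

Let $T\to X$ be a morphism and $M$ a quasi-coherent sheaf on $T$. A class $\xi\in H^i(T,M)$ is \emph{negligible} if $\xi\otimes e=0$ in $H^i(T,M\otimes N)$ for some pointed bundle $(N,e)$.
\end{defn}

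Tensor products and symmetric powers of pointed bundles are pointed. Hence the negligible classes form a subgroup, which is functorial in $M$. Moreover, if $\xi\otimes e$ is negligible for some pointed bundle $(N,e)$, then so is $\xi$.

\begin{lemma}\label{H1bundle}
If $E$ is a vector bundle on $X$, every class in $H^1(X,E)$ is negligible.
\end{lemma}

\begin{proof}
A class $\xi\in\Ext^1(E^\vee,\oo)$ defines an extension $0\to\oo\xrightarrow{e}N\to E^\vee\to0$. Its push-out along $e$ splits, that is, $\xi\otimes e=0$.
\end{proof}

\subsection{Good sheaves}

\begin{defn}
A coherent sheaf $M$ on $X$ is \emph{good} if, for every vector bundle $E$ on $X$, all classes in $H^2(X,M\otimes E)$ are negligible.
\end{defn}

\begin{lemma}\label{good}
Sheaves with support of dimension at most $1$ are good. Extensions and quotients of good sheaves are good. In particular, if $M'$ is good and the cokernel of a map $M'\to M$ has support of dimension at most $1$, then $M$ is good.
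\end{lemma}

\begin{proof}
The assertions on supports and on quotients follow from \ref{cd}. Let $0\to M'\to M\to M''\to0$ be exact, with $M'$ and $M''$ good, and let $\xi\in H^2(X,M\otimes E)$. Choose $(N,e)$ killing the image of $\xi$ in $H^2(X,M''\otimes E)$. Then $\xi\otimes e$ comes from $H^2(X,M'\otimes E\otimes N)$, so it is negligible.
\end{proof}

\section{Bundles of rank two attached to a curve}\label{s3}

\subsection{Statement} Let $\eta$ be a point of $X$ which is neither closed nor a generic point of $X$. Its closure $\Gamma$ has dimension $1$, and so does the henselian local ring of $X$ at $\eta$. Let $\Phi$ be a finite set of closed points of $X$. We call a pair $(N,e)$ \emph{elementary} if $N$ is a bundle of rank $2$ on $X$, the zeros of the section $e$ form a finite set $Z$ of closed points of $\Gamma\setminus\Phi$, and there is an exact sequence
\[
0\longrightarrow\oo\xrightarrow{\ e\ }N\longrightarrow\oo\longrightarrow0\qquad\text{on }X\setminus Z.
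\]

\begin{prop}\label{ranktwo}
\emph{(a)} If $\Gamma$ is infinite, there is an elementary pair with $Z\ne\emptyset$.

\emph{(b)} Let $R$ be a discrete valuation ring with fraction field $K$, and let $g_0,g_1\colon\Spec R\to X$ be distinct morphisms. Suppose that they agree on $\Spec K$ and send it to a generic point of $X$, and that $g_0$ sends the closed point to $\eta$. Then there is an elementary pair for which $g_0^*N$ and $g_1^*N$ are distinct lattices in $N_K$.
\end{prop}

In case (b), if $g_1$ sends the closed point to a closed point of $X$, we add that point to $\Phi$.

\subsection{Construction} Choose a dense affine open $j\colon U\to X$ not containing $\eta$. Its complement $D$ has dimension $1$, and $\Gamma$ is one of its components. By \ref{nis} there is an \'etale map $W\to X$, with $W$ affine, under which the preimage of $D$ maps isomorphically onto an open subset $\Gamma_0$ of $D$ with $\eta\in\Gamma_0\subset\Gamma\setminus\Phi$. Here closed subsets have their reduced structure. After shrinking $W$, this preimage is the zero set of a function $c\in\oo(W)$.

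The set $\Gamma\setminus\Gamma_0$ is finite. For $y$ in it, the normalization of $\oo^h_{\Gamma,y}$ is a finite product of discrete valuation rings. Their valuations restrict to finitely many \emph{boundary valuations} of the field $\kappa(\eta)$.

We may assume that each boundary valuation takes a negative value on $\oo(\Gamma_0)$. Indeed, choose a non-zero function on $\Gamma_0$ vanishing at the centres of those which do not, lift it to $W$, and invert it. Its inverse is negative at these valuations, and also at the new boundary valuations so created.

There is then a non-zero $b\in\oo(\Gamma_0)$ which is negative at all boundary valuations. For if $b$ is negative at $v_1,\dots,v_{r-1}$ but not at $v_r$, and $v_r(b')<0$, then $b^n+b'$ is negative at $v_1,\dots,v_r$ for $n\gg0$. We lift $b$ to $\oo(W)$.

\begin{lemma}\label{constr}
Let $k\geq1$, and let $\tau\in\oo(W)$ be non-zero at $\eta$. For every large enough $m$, putting $a=\tau b^m$, there is an elementary pair $(N,e)$ with $Z=V(a)\cap\Gamma_0$. The extension has a splitting $f\in N(U)$ with the following properties.
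\begin{itemize}
\item[(i)] The splitting $f+e/(ac^k)$ extends to the open set $W_a$.
\item[(ii)] The splitting $f$ extends \'etale locally at every point outside $\Gamma$.
\item[(iii)] In case \emph{(b)}, if $g_1$ sends the closed point into $\Gamma\setminus\Gamma_0$, then $g_1^*N=Re\oplus Rf$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q=\Coker(\oo_X\to j_*\oo_U)$, a quasi-coherent sheaf supported on $D$. The fraction $1/(ac^k)$ defines a section $\sigma$ of $Q$ along $\Gamma_0\setminus Z$. Extend it by zero along $D\setminus\Gamma$. We first show that, for $m\gg0$, it extends across each $y\in\Gamma\setminus\Gamma_0$.

Let $(A,\m)$ be the henselian local ring of $X$ at $y$. Let $Q_y$ and $Q_y^\circ$ be the modules of sections of $Q$ on $\Spec A$ and on the punctured spectrum. Every element of $\Coker(Q_y\to Q_y^\circ)$ is killed by a power of $\m$. In $Q_y^\circ$ we have $\sigma=b^{-m}\sigma_0$, where $\sigma_0=1/(\tau c^k)$ is killed by some power $I^n$ of the ideal of $\Gamma$.

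The punctured spectrum of $A/I^n$ is the spectrum of an artinian ring in which $b$ is a unit. Let $B$ be the $A$-subalgebra generated by $b^{-1}$. Since $b^{-1}$ is positive at all boundary valuations, $B$ is finite over $A$ and $b^{-1}$ lies in its Jacobson radical. The $A$-module $B\sigma_0$ is finitely generated. Hence there are an integer $i$ and a finitely generated submodule $Q_1\subset Q_y$ whose image contains $\m^iB\sigma_0$. For any $l$, we have $b^{-m}\in\m^{i+l}B$ when $m\gg0$, and then
\begin{equation}\label{deep}
\sigma\text{ is the image of an element of }\m^lQ_1.
\end{equation}
We use such elements to extend $\sigma$ to a section of $Q$ on $X\setminus Z$ (\ref{patch}).

The map $H^1_D(X\setminus Z,\oo)\to H^0(X\setminus Z,Q)$ is surjective, because the kernel of $\oo_X\to j_*\oo_U$ is supported on $D$ and so has no $H^2$. Thus $\sigma$ comes from an extension $N$ of $\oo$ by $\oo e$ on $X\setminus Z$, together with a splitting $f$ over $U$. This means that $f+\psi e$ extends locally to a splitting whenever $\psi$ is a local section of $j_*\oo_U$ representing $\sigma$. Properties (i) and (ii) follow.

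For (iii) we may replace $R$ by its henselization, so that $g_1$ lifts to a local homomorphism $A\to R$. Representatives of a finite set of generators of $Q_1$ have bounded poles in $K$. By \eqref{deep}, with $l$ large, $\sigma$ has a representative $\psi$ whose pull-back lies in $R$.

It remains to extend $(N,e)$ across $Z$. The preimage of $X\setminus Z$ in $W$ is $W_a\cup W_c$, and there $N$ is given by the \v Cech cocycle $1/(ac^k)$. This is the cocycle of the Koszul sequence
\[
0\longrightarrow\oo\xrightarrow{(a,\,c^k)}\oo^2\xrightarrow{(-c^k,\,a)}\oo\longrightarrow0.
\]
So we can glue $(N,e)$ to $(\oo_W^2,(a,c^k))$ by \ref{patch}.
\end{proof}

\subsection{Proof of Proposition \ref{ranktwo}} For (a), the affine curve $\Gamma_0$ is infinite, and we take for $\tau$ a function vanishing at one of its closed points.

For (b), we may assume that $R$ is henselian. Then $g_0$ lifts to $W$. Write $w_0\in R$ for the pull-back of a function $w$ on $W$. For the bundle of Lemma~\ref{constr} we have $g_i^*N=Re\oplus R(f+\varphi_ie)$ with $\varphi_i\in K$, and we need $\varphi_0-\varphi_1\notin R$. By (i) we can take $\varphi_0=1/(a_0c_0^k)$, which is not in $R$.

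If $g_1$ does not send the closed point to $\eta$, then $\varphi_1\in R$ by (ii) or (iii), and we are done. This is the only case when $X$ is a scheme.

Otherwise $g_1$ also lifts to $W$, with pull-backs denoted $w_1$. The two lifts are distinct, so $\tau_0\neq\tau_1$ for some $\tau\in\oo(W)$. Replacing $\tau$ by $1+\tau$ if necessary, we may assume that $\tau$ is non-zero at $\eta$. Choose $k$ with $(\tau_0^{-1}-\tau_1^{-1})c_0^{-k}\notin R$. Take $m$ large enough for both functions $1$ and $\tau$, and put $w=b^mc^k$. Then
\[
\Bigl(\frac1{\tau_0w_0}-\frac1{\tau_1w_1}\Bigr)-\frac1{\tau_1}\Bigl(\frac1{w_0}-\frac1{w_1}\Bigr)=\frac{\tau_0^{-1}-\tau_1^{-1}}{w_0}\notin R.
\]
As $\tau_1$ is a unit, one of the two brackets is not in $R$. The corresponding bundle has the required property.\qed

\section{Reduction to a surface with a separator}\label{s4}

\subsection{A regular model}\label{model} Let $X_1$ be a two-dimensional irreducible component of $X$, with its reduced structure. By \ref{cover} there is a finite surjection $\nu\colon X'\to X_1$, where $X'$ is an integral normal scheme. The diagonal of $X'$ is affine. Let $K$ be its function field.

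Choose a finite cover of $X'$ by non-empty affine open sets $U_i$, and projective closures $\overline U_i$ over $\Lambda$. Let $U_0$ be a non-empty regular open subset of $\bigcap U_i$. In the closure of the diagonal image of $U_0$ in $\prod_\Lambda\overline U_i$, take the union of the preimages of the $U_i$. This is an integral separated excellent scheme of dimension $2$, containing $U_0$ as an open subset. Resolve its singularities \cite{Li2}, and then those of the curves in the complement of $U_0$, without changing $U_0$. Call the result $Y$.

The preimage $Y_i\subset Y$ of $U_i$ is proper and birational over $U_i$. The preimages of $U_i\cap U_j$ in $Y_i$ and in $Y_j$ are the same open subset of $Y$, because $\overline U_i$ and $\overline U_j$ are separated. Glue the $Y_i$ along these preimages only. We obtain an integral regular scheme $T$ and birational morphisms
\[
X'\xleftarrow{\ p\ }T\xrightarrow{\ h\ }Y
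\]
with the following properties.
\begin{itemize}
\item[(M1)] The morphism $p$ is proper. Since $X'$ is normal, $p$ has connected fibres and is an isomorphism outside finitely many points of codimension $2$ of $X'$.
\item[(M2)] The restriction of $h$ to each $p^{-1}(U_i)$ is an open immersion.
\item[(M3)] Both $p$ and $h$ are isomorphisms over $U_0$, and the integral curves in $Y\setminus U_0$ are regular.
\end{itemize}

The following statement will be proved in \S\ref{s5}. The bundle $M$ lives on $T$, but negligibility still refers to pointed bundles on $X$.

\begin{prop}\label{onT}
For every vector bundle $M$ on $T$, all classes in $H^2(T,M)$ are negligible.
\end{prop}

\subsection{Consequence}

\begin{thm}\label{H2}
For every coherent sheaf $M$ on $X$, all classes in $H^2(X,M)$ are negligible.
\end{thm}

\begin{proof}
We show that $M$ is good, using Lemma~\ref{good} throughout. The product of the ideals of the reduced irreducible components of $X$ is nilpotent. After filtering $M$, we may therefore assume that it is a sheaf on a component $X_1$ as in \S\ref{model}.

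The evaluation map $\mathcal Hom(\nu_*\oo_{X'},M)\to M$ is generically surjective, and its source is the direct image of a coherent sheaf $M'$ on $X'$. So it suffices to show that $\nu_*M'$ is good. The torsion of $M'$ is supported in dimension at most $1$, so we may assume that $M'$ is torsion-free. We may even assume that it is reflexive, since $M'^{\vee\vee}/M'$ has finite length and does not affect $H^2$.

The intersection forms on the fibres of $p$ are negative definite \cite[Lemma~14.1]{Li1}. Hence there is an effective exceptional divisor $G$ on $T$ with $-G$ ample over $X'$. For $n\gg0$ the vector bundle $\widetilde M=(p^*M')^{\vee\vee}(-nG)$ has no higher direct images under $p$. By the projection formula,
\[
H^2(X,\nu_*p_*\widetilde M\otimes E)=H^2(T,\widetilde M\otimes E),
\]
functorially in the vector bundle $E$ on $X$. So $\nu_*p_*\widetilde M$ is good, by Proposition~\ref{onT}. Finally, $p_*\widetilde M$ is a subsheaf of $M'$ which agrees with it generically.
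\end{proof}

\section{Separating the sheets}\label{s5}

In this section we prove Proposition~\ref{onT}. A \emph{point} of $T$ or $Y$ means a point of codimension $2$, unless it is called generic. A \emph{curve} is an integral closed subscheme of dimension $1$.

\subsection{Null sets} Since $T$ is regular, a vector bundle $M$ on $T$ is resolved by its Cousin complex, whose terms are flasque. Thus
\begin{equation}\label{cousin}
H^2(T,M)=\Coker\Bigl(\bigoplus_{\operatorname{codim}\zeta=1}M_K/M_\zeta\xrightarrow{\ (\partial_t)\ }\bigoplus_{\operatorname{codim}t=2}H^2_t(M)\Bigr).
\end{equation}
If $h(t)=q$, then $\oo_{T,t}=\oo_{Y,q}$ inside $K$, and $H^2_t(M)=M_t\otimes H^2_q(\oo_Y)$. For a line bundle $L$ on $Y$ and $\gamma\in H^2_q(L)$, we write $\gamma_t$ for the class in $H^2(T,h^*L)$ obtained by placing $\gamma$ at $t$.

\begin{defn}
A subset $S$ of a fibre $h^{-1}(q)$ is \emph{null} if $\sum_{t\in S}\gamma_t$ is negligible for every line bundle $L$ on $Y$ and every $\gamma\in H^2_q(L)$.
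\end{defn}

\begin{lemma}\label{general}
Let $S\subset h^{-1}(q)$ be null. Let $M$ be a vector bundle on $T$, let $v\in\bigcap_{t\in S}M_t\subset M_K$, and let $\gamma\in H^2_q(\oo_Y)$. Then the class of
\[
(v\otimes\gamma)_{t\in S}\in\bigoplus_{t\in S}H^2_t(M)
\]
in $H^2(T,M)$ is negligible.
\end{lemma}

\begin{proof}
Choose an effective divisor $G$ on $Y$ such that $h^*G$ bounds the poles of $v$. Then $v$ defines a map $h^*\oo_Y(-G)\to M$. Lift $\gamma$ to $\gamma'\in H^2_q(\oo_Y(-G))$, which is possible because $H^2_q(\oo_G)=0$. Our class is the image of $\sum_{t\in S}\gamma'_t$.
\end{proof}

By \eqref{cousin} and this lemma, \emph{it suffices to show that every one-point set is null.}

\subsection{Moving a class along a curve}

\begin{lemma}\label{residue}
Let $C\subset Y$ be a curve, $C^\circ\subset C$ an affine open subset, $q\in C^\circ$ a point, and $\gamma\in H^2_q(L)$. There is a principal part $\sigma$ of $L$ along $C$ such that $\partial_q\sigma=\gamma$, and $\partial_{q'}\sigma=0$ for the other points $q'\in C^\circ$.
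\end{lemma}

\begin{proof}
The class $\gamma$ comes from $H^1_q(P)$, where $P=L(nC)/L$ for some $n$. The map $H^0(C^\circ\setminus\{q\},P)\to H^1_q(P)$ is surjective, since $H^1(C^\circ,P)=0$.
\end{proof}

\begin{lemma}\label{whole}
Every fibre $h^{-1}(q)$ is null.
\end{lemma}

\begin{proof}
Choose a curve $C\subset Y$ through $q$ which meets $U_0$. By (M3), $h^{-1}(C)$ is a single curve of $T$. Being separated, of dimension $1$ and of finite type over $\Lambda$, the scheme $C$ is either quasi-finite over $\Lambda$, and then affine, or an algebraic curve over a field.

In the first case, Lemma~\ref{residue} with $C^\circ=C$ gives $\sum_{h(t)=q}\gamma_t=0$.

In the second case, the image of $h^{-1}(C)$ in $X$ is an infinite closed subset of dimension $1$. By Proposition~\ref{ranktwo}(a), there is a pointed bundle $(N,e)$ such that $e$ vanishes at some point $z\in C\cap U_0$ other than $q$. Apply Lemma~\ref{residue} with $C^\circ=C\setminus\{z\}$. It shows that $\sum_{h(t)=q}\gamma_t$ is represented by an element of $H^2_z(L)$. That element is killed by a power of the maximal ideal of $z$, hence by a tensor power of $e$.
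\end{proof}

Let $C\subset Y$ be a curve through $q$, and let $t\in h^{-1}(q)$. There is a unique curve $C_t\subset T$ through $t$ which lies over $C$. We say that $C_t$ is \emph{contracted} if $p(C_t)=\{p(t)\}$.

Suppose that $C_t$ is contracted for all $t$ in a non-empty subset $S\subset h^{-1}(q)$. By (M2), $h$ embeds each $C_t$ in $Y$. These curves are proper over the residue field of a point of $\Spec\Lambda$, so their images are closed in the corresponding fibre of $Y$. Hence they all have the same image $C'$, an open subset of $C$. Given a point $q'\in C'$, let $t'$ be the point of $C_t$ over $q'$. By (M2), $p$ is injective on $S$. As $p(t')=p(t)$, the map $t\mapsto t'$ is a bijection of $S$ onto a subset $S'\subset h^{-1}(q')$. We say that $S'$ is obtained by \emph{sliding} $S$ along $C$.

\begin{lemma}\label{slide}
The set $S$ is null if and only if $S'$ is null.
\end{lemma}

\begin{proof}
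We may assume $q\neq q'$. Let $\gamma\in H^2_q(L)$. Apply Lemma~\ref{residue} with $C^\circ=C'\setminus\{q'\}$, and put $\gamma'=\partial_{q'}\sigma$. Placing $\sigma$ on $C_t$ in \eqref{cousin} gives $\gamma_t=-\gamma'_{t'}$ for every $t\in S$. So $S$ is null if $S'$ is. The converse follows by symmetry.
\end{proof}

\subsection{Splitting a null set}

\begin{prop}\label{split}
Let $S\subset h^{-1}(q)$ be null, and let $C$ be a curve through $q$. Suppose that the curves $C_t$, $t\in S$, are not all equal and not all contracted. Then $S$ is a disjoint union of at least two non-empty null sets.
\end{prop}

\begin{proof}
Put $A=\oo_{Y,q}$. We proceed in three steps.

\medskip\noindent
I. \emph{The partition.} Choose $t_0,t_1\in S$ with $C_{t_0}$ not contracted and $C_{t_1}\neq C_{t_0}$. Let $R$ be the local ring of $Y$ at the generic point of $C$. The two curves give morphisms $\Spec R\to T$ which are distinct and agree generically. As $T\to X$ is separated, the induced morphisms $g_0,g_1\colon\Spec R\to X$ are still distinct. The image of the closed point under $g_0$ is neither closed nor generic.

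Apply Proposition~\ref{ranktwo}(b), with $\Phi$ containing $\Sigma$ and the image of $S$. We obtain a pointed bundle $(N,e)$, a basis $(e,f)$ of $N_K$, and elements $\varphi_t\in K$ such that
\[
N_t=Ae\oplus A(f+\varphi_te)\quad(t\in S),\qquad \varphi_{t_0}-\varphi_{t_1}\notin R.
\]
By (M3), the curve $C$ does not meet $U_0$, and so it is regular. Choose regular parameters $(c,u)$ of $A$ with $C=V(c)$, and put $x=c-u^r$. Then $\overline A=A/x$ is a discrete valuation ring with uniformizer $u$.

For $r\gg0$, all the $\varphi_t$ lie in $A_{(x)}$. Let $\overline\varphi_t\in\overline A[1/u]$ be their residues. Write $\varphi_{t_0}-\varphi_{t_1}=\beta/(c^k\beta')$, with $k\geq1$ and $\beta,\beta'\in A$ prime to $c$. For $r\gg0$ the orders of $\beta$ and $\beta'$ in $\overline A$ equal their orders in $A/c$, whereas $c$ has order $r$. We can thus fix $r$ so that $\overline\varphi_{t_0}-\overline\varphi_{t_1}\notin\overline A$.

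The relation $\overline\varphi_t-\overline\varphi_{t'}\in\overline A$ partitions $S$ into classes $S_0,\dots,S_l$, with $l\geq1$. We show that any one of them, say $S_0$, is null. Put $\delta_t=1$ for $t\in S_0$ and $\delta_t=0$ for $t\in S\setminus S_0$.

\medskip\noindent
II. \emph{An approximate idempotent.} Fix $n\geq1$. Put $B=(A/x^n)[1/u]=A_{(x)}/x^n$. Let $z$ be an indeterminate, and consider the subrings
\[
P_t=(A/x^n)[z+\varphi_t]\subset B[z]\qquad(t\in S).
\]
We claim that there is $\Theta\in B[z]$ with
\begin{equation}\label{idem}
\Theta-\delta_t\in u^nP_t\qquad\text{for all }t\in S.
\end{equation}

First work modulo $x$. Let $\alpha_i=\overline\varphi_t$ for some $t\in S_i$. The ring $\overline P_i=\overline A[z+\alpha_i]$ does not depend on this choice. Number $S_1,\dots,S_l$ so that the pole order of $\alpha_i-\alpha_0$ is non-decreasing in $i$. For $i\geq1$ put
\[
\theta_i=\frac{z+\alpha_i}{\alpha_i-\alpha_0}.
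\]
Then $\theta_i\in1+u\overline P_0$ and $\theta_i\in u\overline P_i$. Also $\theta_i\in\overline P_j$ for all $j\leq i$. Hence, for $1\leq m_1\ll m_2\ll\dots\ll m_l$, the product $\prod\theta_i^{m_i}$ lies in $1+u\overline P_0$ and in $u\overline P_j$ for all $j\geq1$.

Lift this product to $\theta\in B[z]$. Then $\theta-\delta_t\in uP_t+xB[z]$. Since $x^n=0$ in $B$, the binomial formula gives an integer $m_0\geq0$ such that
\[
(\theta-\delta_t)^m\in u^{m-m_0}P_t\qquad\text{for all }m\geq0\text{ and }t\in S.
\]
Take $m=n+m_0$ and $\Theta=1-(1-\theta^m)^m$. For either value of $\delta_t$, the difference $\Theta-\delta_t$ is a $\mathbf Z$-linear combination of powers $(\theta-\delta_t)^{m'}$ with $m'\geq m$. This proves \eqref{idem}.

\medskip\noindent
III. \emph{Conclusion.} Let $L$ be a line bundle on $Y$, trivialized at $q$, and let $\gamma\in H^2_q(L)$. Write $\gamma=[a/(x^nu^n)]$ with $a\in A$. Take $\Theta$ as in \eqref{idem} for this $n$, and choose $d\geq\max(1,\deg\Theta)$.

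Setting $z=f/e$ identifies $\Sym^dN_K$ with the polynomials of degree at most $d$ in $K[z]$. The section $e^d$ corresponds to $1$, and $\Sym^dN_t$ has the $A$-basis $(z+\varphi_t)^i$, $0\leq i\leq d$. All these lattices have the same localization at the prime $(x)$. Consequently, for some $j$, the polynomial $u^j\Theta$ is the image of an element
\[
v\in\bigcap_{t\in S}\Sym^dN_t.
\]
The map $\Sym^dN_t/x^n\to B[z]$ is injective, so \eqref{idem} gives
\[
v\equiv\delta_t\,u^je^d\pmod{(x^n,u^{n+j})\Sym^dN_t}.
\]
Put $\gamma'=[a/(x^nu^{n+j})]$. In $H^2_t(h^*L\otimes\Sym^dN)$ we obtain
\[
v\otimes\gamma'=\delta_t\,e^d\otimes\gamma\qquad(t\in S).
\]
Since $S$ is null, Lemma~\ref{general} shows that the sum of the left-hand sides is negligible. Thus $\bigl(\sum_{t\in S_0}\gamma_t\bigr)\otimes e^d$ is negligible, and so is $\sum_{t\in S_0}\gamma_t$.
\end{proof}

\subsection{Proof of Proposition \ref{onT}} By Lemma~\ref{whole}, every point of $T$ belongs to a finite null set. It therefore suffices to split any null set $S$ with at least two elements into smaller null sets.

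Let $t_1\neq t_2$ be in $S$, and choose $i$ with $p(t_1)\in U_i$. By (M2), $p(t_2)$ lies in $D=X'\setminus U_i$. Since the diagonal of $X'$ is affine, the inclusion $U_i\to X'$ is an affine morphism. As $X'$ is normal, $D$ then has pure codimension $1$. Choose a component of $D$ through $p(t_2)$. Its strict transform in $T$ meets the connected fibre $p^{-1}(p(t_2))$.

There is thus a chain of curves $B_1,\dots,B_r$ in $T$, each meeting the next, with the following properties: $B_1$ passes through $t_2$; the curves $B_1,\dots,B_{r-1}$ are contracted to $p(t_2)$; and $B_r$ is the strict transform. All of them map into $D$.

Let $C$ be the curve of $Y$ under $B_1$. If $C_t$ is contracted for every $t\in S$, slide $S$ along $C$ until $t_2$ reaches a point of $B_2$, and repeat with $B_2$. Sliding does not change the images of the points under $p$. The process stops, at the latest at $B_r$, which is not contracted.

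When it stops, we have a set $S'$, which is null by Lemma~\ref{slide}, and a curve $C$ such that the $C_{t'}$, $t'\in S'$, are not all contracted. They are not all equal either: $C_{t_2'}$ maps into $D$, while $p(t_1')\in U_i$. By Proposition~\ref{split}, $S'$ splits into smaller null sets. Slide each of them back along the same curves. By Lemma~\ref{slide} we get the required partition of $S$.\qed

\begin{rem}
This last argument is the only place where the affineness of the diagonal is needed in an essential way. For the plane with a doubled origin, $D$ is a single point and the curve $B_r$ does not exist.
\end{rem}

\section{Resolutions}\label{s6}

\subsection{Extension across finitely many points} For a closed point $y$ of $X$, let $X_y^\circ$ be the punctured spectrum of $\oo^h_{X,y}$. The next lemma is a form of Serre's construction, as used in \cite{SV} and \cite{Gr1}.

\begin{lemma}\label{extend}
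Let $\Phi$ be a finite set of closed points, and $E$ a vector bundle on $X\setminus\Phi$. Suppose given, for each $y\in\Phi$, an exact sequence
\[
0\longrightarrow\oo\longrightarrow\oo^{r_y}\xrightarrow{\ \pi_y\ }E\longrightarrow0\qquad\text{on }X_y^\circ.
\]
Then there are a vector bundle $V$ on $X$ and a surjection $V|_{X\setminus\Phi}\to E$ which is given by $(\pi_y,0)$ in a suitable basis of $V$ at each $y\in\Phi$.
\end{lemma}

\begin{proof}
Extend $E^\vee$ to a coherent sheaf $M$ on $X$. The sequences define classes $\xi_y\in H^1(X_y^\circ,M)=H^2_y(X,M)$. Apply Theorem~\ref{H2}, with $\Sigma=\Phi$, to the image of $(\xi_y)$ in $H^2(X,M)$. It gives a pointed bundle $(N,e)$ such that $(\xi_y\otimes e)$ comes from $H^1(X\setminus\Phi,E^\vee\otimes N)$. This class defines an extension
\[
0\longrightarrow N\longrightarrow V\longrightarrow E\longrightarrow0\qquad\text{on }X\setminus\Phi.
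\]
At $y$ the section $e$ is part of a basis of $N$. So on $X_y^\circ$ the extension is the direct sum of the given sequence and a free summand of $N$. We extend $V$ across $\Phi$ by \ref{patch}.
\end{proof}

\begin{prop}\label{almost}
For every coherent sheaf $M$ on $X$, there are a vector bundle $V$ and a map $V\to M$ whose cokernel is supported at finitely many closed points.
\end{prop}

\begin{proof}
We begin with a patching argument as in \cite[\S4]{MS}. Let $U\subset X$ be a dense affine open, with complement $D$. By \ref{nis} there is an \'etale map $W\to X$, with $W$ affine, under which the preimage of $D$ maps isomorphically onto a dense open $D_0\subset D$. Then $\Phi=D\setminus D_0$ is a finite set of closed points.

Choose surjections $\alpha\colon\oo_U^r\to M|_U$ and $\beta\colon\oo_W^r\to M|_W$, with $r\geq1$. On the affine scheme $U\times_XW$ there are matrices $g,g'$ with $\beta=\alpha g$ and $\alpha=\beta g'$. Then
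\[
(\alpha,0)\begin{pmatrix}1&g\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-g'&1\end{pmatrix}=(0,\beta).
\]
Gluing by this product of matrices gives a bundle $E$ on $X\setminus\Phi$, with trivial determinant, which surjects onto $M$. By Lemmas~\ref{local} and~\ref{extend}, there is a bundle $V_1$ on $X$ with a surjection $\rho\colon V_1|_{X\setminus\Phi}\to M|_{X\setminus\Phi}$.

Apply Lemma~\ref{extend} again, now to $E=\oo$. At each $y\in\Phi$ use the Koszul sequence of two functions whose common zero set is $\{y\}$. We obtain a bundle $V_2$ and a map $s\colon V_2\to\oo_X$ which vanishes exactly on $\Phi$. The obstruction to extending $\rho$ lies in $H^1_\Phi(X,V_1^\vee\otimes M)$ and is killed by a power of the ideal of $\Phi$. Hence, for $n\gg0$, the map $\rho\otimes s^{\otimes n}$ extends to a map $V_1\otimes V_2^{\otimes n}\to M$. It is surjective outside $\Phi$.
\end{proof}

\subsection{End of the proofs} We return to an arbitrary finite set $\Sigma$ of closed points.

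\begin{thm}\label{H1}
For every coherent sheaf $M$ on $X$, all classes in $H^1(X,M)$ are negligible.
\end{thm}

\begin{proof}
Take $V\to M$ as in Proposition~\ref{almost}, with kernel $M'$ and image $M''$. The map $H^1(X,M'')\to H^1(X,M)$ is surjective, so it suffices to treat a class $\xi\in H^1(X,M'')$. By Theorem~\ref{H2}, its image in $H^2(X,M')$ is killed by some pointed bundle $(N,e)$. Then $\xi\otimes e$ comes from $H^1(X,V\otimes N)$, and is negligible by Lemma~\ref{H1bundle}.
\end{proof}

Together with Theorem~\ref{H2} and \ref{cd}, this proves Theorem~\ref{th2}.

\begin{cor}\label{final}
The space $X$ has the resolution property.
\end{cor}

\begin{proof}
Let $M$ be coherent, and let $y$ be a closed point with ideal $I$. Let $s$ be a section of $M/IM$. Apply Theorem~\ref{H1}, with $\Sigma=\{y\}$, to the image of $s$ in $H^1(X,IM)$. For a suitable pointed bundle, $s\otimes e$ lifts to a section of $M\otimes N$, that is, to a map $N^\vee\to M$. Since $e(y)\neq0$, the image of this map in $M/IM$ contains $s$.

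Let $s$ run through a basis of $M/IM$. By Nakayama's lemma, we obtain a map from a vector bundle to $M$ which is surjective near $y$. Finitely many such neighbourhoods cover $X$.
\end{proof}

The converse implication in Theorem~\ref{th1} is \cite[Prop.~1.3]{To}.

\subsection{An example}

\begin{ex}\label{example}
There is a normal complex surface $X$ with affine diagonal such that every $\mathbf C$-morphism from $X$ to a separated scheme is constant. In particular, no non-trivial bundle on $X$ is pulled back from a separated $\mathbf C$-scheme.

Take two smooth plane cubics meeting transversally. On each, blow up the twelve points cut out by a general quartic. In the resulting surface $Y$, the strict transforms $C_1,C_2$ satisfy $C_i^2=-3$ and $C_1\cdot C_2=9$. Each $C_i$ can be contracted to a point of a normal projective surface $Z_i$. Indeed, blow up only its own twelve points, take the Stein factorization of the map given by the quartics through them, and then blow up the other twelve. Let $X$ be obtained by gluing $Z_1$ and $Z_2$ along $Y\setminus(C_1\cup C_2)$.

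The complement of a curve in a normal affine surface is affine \cite{Na}. So an affine open subset of $Z_i$ meets $Y\setminus(C_1\cup C_2)$ in an affine open set, and it follows that the diagonal of $X$ is affine.

A morphism from $X$ to a separated scheme induces two morphisms on $Y$. They agree on a dense open set, so they are equal, and therefore they contract the connected curve $G=C_1+C_2$. Since $G\cdot C_i=6>0$, we have $H^0(nG,\oo)=\mathbf C$ for all $n\geq1$. The morphism is thus constant on the formal neighbourhood of $G$, hence constant.
\end{ex}

\appendix
\section{Algebraic spaces and punctured spectra}\label{sA}

\subsection{Standard facts} Let $X$ be a quasi-separated algebraic space of finite type over an excellent ring.

\begin{para}\label{cd}
If a quasi-coherent sheaf $M$ is supported on a closed subset of dimension at most $d$, then $H^i(X,M)=0$ for $i>d$. No separation hypothesis is needed. See \cite[\emph{Cohomology of Algebraic Spaces}, ``Vanishing above the dimension'']{St}.
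\end{para}

\begin{para}\label{nis}
The space $X$ has a dense open subscheme. Every point $y$ has a residue field $\kappa(y)$ and an affine \'etale neighbourhood with trivial residue field extension. The henselian local ring $\oo^h_{X,y}$ is the colimit over these neighbourhoods. A morphism from a henselian local scheme which sends the closed point to $y$ lifts to each of them. If $y$ is a generic point of a reduced closed subspace $D$, such a neighbourhood can be shrunk so that the preimage of $D$ maps isomorphically onto an open subspace of $D$. See \cite[\emph{Decent Algebraic Spaces}, ``Residue fields and henselian local rings'']{St}.
\end{para}

\begin{para}\label{patch}
Let $Z\subset X$ be closed, and let $W\to X$ be \'etale and an isomorphism over $Z$. Then quasi-coherent sheaves on $X$ are equivalent to triples consisting of a sheaf on $X\setminus Z$, a sheaf on $W$, and an isomorphism on the fibre product. The same holds for vector bundles. Cohomology with supports in $Z$ can be computed on $W$. If $Z$ is a finite set of closed points, all this remains true with $W=\coprod_{y\in Z}\Spec\oo^h_{X,y}$. See \cite{HR}.
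\end{para}

\begin{para}\label{cover}
There is a finite surjection from a scheme onto $X$ \cite[Th.~16.6]{LMB}. If $X$ is integral, this scheme can be taken integral and normal, by excellence.
\end{para}

\subsection{Bundles on a punctured spectrum} The following is a well-known consequence of the existence of Bourbaki sequences.

\begin{lemma}\label{local}
Let $(A,\m)$ be a noetherian local ring of dimension at most $2$, with punctured spectrum $P$. Let $E$ be a vector bundle of rank $r\geq1$ on $P$, with trivial determinant. Then there is an exact sequence $0\to\oo\to\oo^{r+1}\to E\to0$ on $P$.
\end{lemma}

\begin{proof}
If $\dim A\leq1$, then $E$ is free and the assertion is clear. Assume $\dim A=2$. The bundle $E$ is generated by its sections, since $P$ is quasi-affine.

We claim that if $E'$ is a quotient bundle of $E$ of rank at least $2$, then some section of $E$ is nowhere zero in $E'$. By the usual prime avoidance argument, choose a section $s_1$ which is non-zero in $E'$ at the generic points of $P$. It has finitely many zeros. In the same way, choose $s_2$ non-zero in $E'$ at these zeros and independent of $s_1$ at the generic points. The two sections are dependent at only finitely many points $\mathfrak p$. At each of them, $s_1+\lambda s_2$ vanishes for at most one value of $\lambda$ modulo $\mathfrak p$. Take $a\in\m$ outside all these primes. Its powers are distinct modulo each $\mathfrak p$, so $s_1+a^js_2$ is nowhere zero in $E'$ for some $j$.

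Applying the claim repeatedly, and using $\det E\simeq\oo$, we get an exact sequence $0\to\oo^{r-1}\to E\to\oo\to0$. Its class lies in $H^1(P,\oo^{r-1})$, so it is killed by a system of parameters $(a_1,a_2)$ of $A$. The pull-back of the sequence along $(a_1,a_2)\colon\oo^2\to\oo$ therefore splits. This gives a surjection $\oo^{r+1}\to E$ with the same kernel as $(a_1,a_2)$, and that kernel is $\oo$ by the Koszul sequence.
\end{proof}

\end{document}
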